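\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\OER}{\mathrm{OER}}
\DeclareMathOperator{\pen}{pen}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\allowdisplaybreaks

\begin{document}

\title[The FDR bound for FDRSeg]{The FDR Bound in Multiscale Change-point Segmentation: a Counterexample and a Corrected Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Li, Munk and Sieling on the segmentation method FDRSeg states that its false discovery rate (FDR) is at most $2\alpha/(1-\alpha)$ for every step signal and every local level $\alpha<1/3$. We show that this statement is false, so that it has no proof at full strength. For a staircase signal with two jumps, the FDR has lower limit at least $1/2$ as $\alpha\to0$, uniformly in the sample size. We then prove the bound $2\alpha/(1-\alpha)$ in two corrected forms: for the overestimation rate of every signal, and for the FDR of every signal whose jumps lie on the sampling grid and exceed an explicit detection threshold. With the original quantiles we obtain these results for $\alpha$ below a small absolute constant. With Bonferroni quantiles we obtain them for all $\alpha<1/3$. The proofs are elementary and rest on an induction on the length of a segment.
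\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work in the Gaussian regression model
\begin{equation}\label{eq:model}
Y_i=\mu(i/n)+\sigma\eps_i,\quad 0\le i<n,
\qquad \mu=\sum_{k=0}^{K}c_k\one_{[\tau_k,\tau_{k+1})},
\end{equation}
with independent standard normal errors $\eps_i$ and known $\sigma>0$. The change-points satisfy $0=\tau_0<\tau_1<\dots<\tau_{K+1}=1$, and $c_k\neq c_{k-1}$. Their number $K$, their locations and the values $c_k$ are to be estimated.

Multiscale segmentation methods look for a step function with as few jumps as possible whose residuals pass a test on all scales. The estimator SMUCE of Frick, Munk and Sieling~\cite{FMS} calibrates this test globally, using the scale penalty of D\"umbgen and Spokoiny~\cite{DS}. To gain power, Li, Munk and Sieling~\cite{LMS} test each segment separately at level $\alpha$, and call the resulting estimator FDRSeg. Their main result~\cite[Theorem~2.2]{LMS} concerns a false discovery rate in the spirit of~\cite{BH}. It asserts that
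\begin{equation}\label{eq:claim}
\FDR\le\beta:=\frac{2\alpha}{1-\alpha}
\qquad\text{for all $n$, all $\mu$ and all $0<\alpha<1/3$.}
\end{equation}
Liu and Li~\cite[Theorem~5]{LL} later stated the sharper bound $\alpha$ for their quantile segmentation method MUSCLE. That estimator has a different side-constraint, and we neither use nor examine their result. Davis and Walther~\cite{DW} control an FDR for reported intervals rather than for estimated points, by a different procedure. We know of no earlier counterexample to~\eqref{eq:claim}.

\subsection{FDRSeg and its error bound}

Our aim was a simpler proof of~\eqref{eq:claim}. No such proof exists, because \eqref{eq:claim} is false (Theorem~\ref{thm:counter}).

The reason can be seen from a staircase that equals $-a$ on the first sixth of $[0,1)$, equals $a$ on the last sixth, and vanishes in between. For a suitable height $a$, each half of $[0,1)$ passes the test for constancy, whereas neither the first two thirds nor the last two thirds do. A single jump therefore suffices, but only if it is placed in the middle third. FDRSeg minimizes the number of jumps, so it reports this one jump, which is far from both change-points.

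In this example the number of change-points is underestimated and the jumps are close to the detection limit. Theorem~\ref{thm:main} shows that, for small $\alpha$, such weak jumps are the only obstruction when the change-points lie on the sampling grid. If $W$ of the $K$ jumps are weak, then
\[
\FDR\le\beta+\frac{W}{K+1}.
\]
The same holds for all $\alpha<1/3$ if the simulated quantiles of FDRSeg are replaced by Bonferroni quantiles.

\subsection{False discoveries and overestimation}

Let $\hat\tau_1<\dots<\hat\tau_{\hat K}$ be the estimated change-points, and put $\hat\tau_0=0$ and $\hat\tau_{\hat K+1}=1$. Following~\cite{LMS}, we call $\hat\tau_i$ a \emph{true discovery} if the window
\begin{equation}\label{eq:window}
\left[\frac{\lceil n(\hat\tau_{i-1}+\hat\tau_i)/2\rceil}{n},\
\frac{\lceil n(\hat\tau_i+\hat\tau_{i+1})/2\rceil}{n}\right)
\end{equation}
contains one of $\tau_1,\dots,\tau_K$, and a \emph{false discovery} otherwise. Writing $\FD$ for the number of false discoveries, we set
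\[
\FDR:=\E{\frac{\FD}{\hat K+1}},\qquad
\OER:=\E{\frac{(\hat K-K)_+}{\hat K+1}}.
\]
The second quantity is the \emph{overestimation rate} of~\cite{LL}, with the denominator used in~\cite{LMS}. The windows are disjoint, so $\OER\le\FDR$.

\subsection{Plan of the paper}

Section~\ref{sec:method} recalls the estimator and states the counterexample and the corrected theorem. Section~\ref{sec:risk} removes the dependence of the risk bounds in~\cite{LMS} on~\eqref{eq:claim}, and Section~\ref{sec:conclusion} lists what is left open. The proofs of the two theorems are in the appendix. They use no result of~\cite{LMS}.

\section{Method and FDR control}\label{sec:method}

We identify a subinterval of $[0,1)$ with the set $I$ of indices $i$ for which it contains $i/n$. For integers $s<s'$ we write $[s,s')=\{s,\dots,s'-1\}$. The size of $I$ is $\#I$, and $\bar Y_I$, $\bar\eps_I$ denote averages over $I$. Throughout, $Z$ is a standard normal variable.

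With $\pen(x)=\sqrt{2\log(e/x)}$, the multiscale statistic of~\cite{LMS} is
\[
T_I(Y,c)=\max_{J\subset I}\left\{\frac{\abs{\sum_{i\in J}(Y_i-c)}}{\sigma\sqrt{\#J}}-\pen\left(\frac{\#J}{\#I}\right)\right\},
\]
where $J$ runs over the nonempty subintervals of $I$. Let $T_I^\circ:=T_I(\sigma\eps,\sigma\bar\eps_I)$ be its value for centered noise. The local quantiles of FDRSeg are
\begin{equation}\label{eq:quantile}
q_\alpha(m):=\min\{q:\P\{T_I^\circ>q\}\le\alpha\},\qquad \#I=m.
\end{equation}
Given thresholds $q(m)\ge-\sqrt2$, call $I$ \emph{admissible} if $T_I(Y,c)\le q(\#I)$ for some $c\in\R$. Single points are always admissible. Let $N(I)$ be the least number of cuts that divide $I$ into admissible intervals.

FDRSeg uses $q=q_\alpha$ and has $\hat K=N([0,n))$ change-points, a cut between the indices $s-1$ and $s$ being reported as $s/n$. Among the step functions with $\hat K$ jumps that satisfy the constraint on every segment, it selects one by least squares. This last step plays no role below: our results hold for every measurable choice of an admissible partition with $\hat K$ cuts.

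Put $t_\alpha:=\sqrt{2\log(1/\alpha)}$.

\begin{thm}[Counterexample]\label{thm:counter}
Let $n=6\ell$ with an integer $\ell\ge4$, and let
\[
\mu=a\left(\one_{[5/6,1)}-\one_{[0,1/6)}\right),\qquad a=1.6\,\sigma t_\alpha/\sqrt{\ell}.
\]
Then FDRSeg with the quantiles~\eqref{eq:quantile} satisfies
\[
\lim_{\alpha\to0}\ \inf_{\ell\ge4}\ \P\{\hat K=1\text{ and }\FD=1\}=1.
\]
Hence $\liminf_{\alpha\to0}\inf_{\ell\ge4}\FDR\ge1/2$. In particular, \eqref{eq:claim} fails for all sufficiently small $\alpha$, and so does any bound that depends only on $\alpha$ and vanishes as $\alpha\to0$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

\begin{rem}[The argument in~\cite{LMS}]\label{rem:gap}
The proof of \cite[Lemma~A.1]{LMS} replaces conditioning on the absence of true discoveries by the assumption that $\mu$ is constant. These are not equivalent. In Theorem~\ref{thm:counter}, the conditional mean of $\FD$ given no true discovery is at least $1-o(1)$, while that lemma bounds it by $2\alpha/(1-3\alpha)$.

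A second difficulty arises even for constant $\mu$. The proof selects an interval on which the constraint is violated, and then uses the law that the residuals would have if this interval were fixed. But the selection depends on which other intervals are violated, and hence on those residuals.
\end{rem}

\begin{rem}[Change-points off the grid]\label{rem:grid}
Rounding in~\eqref{eq:window} gives a cruder counterexample. Take $n=2$ and $\mu=a\one_{[1/4,1)}$, fix $\alpha$, and let $a\to\infty$. With probability tending to one we have $\hat\tau_1=1/2$, with window $[1/2,1)$. Thus $\FDR\to1/2$, which contradicts~\eqref{eq:claim} for every $\alpha<1/5$. This defect disappears under the convention that all $n\tau_k$ are integers. The signal in Theorem~\ref{thm:counter} obeys that convention.
\end{rem}

For the corrected theorem we also consider the Bonferroni version of~\eqref{eq:quantile}. Let $q^B_\alpha(m)$ be the smallest $q\ge-\sqrt2$ such that
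\begin{equation}\label{eq:bonf}
\sum_{\ell=1}^{m-1}(m-\ell+1)\,
\P\left\{\abs{Z}>\frac{q+\pen(\ell/m)}{\sqrt{1-\ell/m}}\right\}\le\alpha .
\end{equation}
For $1\le k\le K$ let $\lambda_k:=\min\{\tau_k-\tau_{k-1},\tau_{k+1}-\tau_k\}$. Given $t>0$, we call $\tau_k$ \emph{strong} if
\begin{equation}\label{eq:strong}
\abs{c_k-c_{k-1}}\sqrt{n\lambda_k}\ge6\sigma\bigl(t+\pen(\lambda_k/2)\bigr),
\end{equation}
and \emph{weak} otherwise.

\begin{thm}[Corrected bound]\label{thm:main}
There is an absolute constant $\alpha_0\in(0,1/3)$ with the following property. Assume model~\eqref{eq:model} and one of the calibrations
\begin{itemize}
\item[(A)] $q=q_\alpha$, with $0<\alpha\le\alpha_0$ and $t=t_\alpha$;
\item[(B)] $q=q_\alpha^B$, with $0<\alpha<1/3$ and $t=\sqrt{2\log(n^2/\alpha)}$.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] For every $\mu$,
\[
\E{(\hat K-K)_+}\le(K+1)\frac{2\alpha}{1-3\alpha}
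\qquad\text{and}\qquad
\OER\le\frac{2\alpha}{1-\alpha}.
\]
\item[(ii)] If all $n\tau_k$ are integers and $W$ change-points are weak, then
\[
\FDR\le\frac{2\alpha}{1-\alpha}+\frac{W}{K+1}.
\]
In particular, $\FDR\le\beta$ if all change-points are strong.
\end{itemize}
\end{thm}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{rem}[Discussion of the assumptions]
Condition~\eqref{eq:strong} is a detectability condition of the usual kind; compare~\cite{FMS} and the high-energy change-points of~\cite{VFLR}. Under~(A) its dependence on $\alpha$ is sharp up to the constant. Indeed, both jumps in Theorem~\ref{thm:counter} have $\abs{c_k-c_{k-1}}\sqrt{n\lambda_k}=1.6\,\sigma t_\alpha$, so (ii) becomes false if $6$ is replaced by any number below $1.6$.

The constant $\alpha_0$ given by our proof is far below the levels used in practice. Calibration~(B) covers those levels and needs no simulation. It is more conservative, however, and $q_\alpha^B(m)$ is unbounded in $m$.
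\end{rem}

\begin{rem}[Comparison of the proofs]
Three ideas are taken from~\cite{LMS}: cutting a segment at the ends of a violated interval, the independence of Gaussian means and residuals, and the final use of Jensen's inequality. We apply them to the true segments, which are not random, and we sum over all candidate intervals instead of selecting one. This removes the randomized branching procedure and both conditionings in Remark~\ref{rem:gap}. Under~(B), what remains is essentially the recursion $M\le\alpha(2+3M)$ for the expected number of cuts in pure noise.

Under~(A) we first thin out the candidate intervals. For this we use scale-dependent grids of the kind introduced in~\cite{Wal,RW}; see also~\cite{WP}. Detecting a jump by comparing the means of two adjacent blocks is a standard argument, used for instance in~\cite{FMS}.
\end{rem}

\section{Risk bounds for FDRSeg}\label{sec:risk}

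The proof of the $L^p$-risk bound \cite[Theorem~3.3]{LMS} uses~\eqref{eq:claim} only to obtain $\P\{\hat K>K\}\le(K+2)\beta$, which is \cite[Lemma~A.4]{LMS}. A stronger inequality holds for a direct reason, so the failure of~\eqref{eq:claim} does not affect that step.

\begin{lem}\label{lem:over}
For every $\mu$ and every $\alpha\in(0,1)$, FDRSeg with the quantiles~\eqref{eq:quantile} satisfies $\P\{\hat K>K\}\le(K+1)\alpha$.
\end{lem}
\begin{proof}
If $\hat K>K$, then some true segment $I$ is not admissible. For this segment $T_I^\circ=T_I(Y,\bar Y_I)>q_\alpha(\#I)$. There are at most $K+1$ such events, each of probability at most $\alpha$.
\end{proof}

\section{Conclusion and discussion}\label{sec:conclusion}

Minimizing the number of jumps guards against reporting too many of them. It does not guard against misplacing them, since one misplaced jump can stand in for two weak ones. For this reason the FDR of FDRSeg cannot be made small, uniformly over signals, by lowering $\alpha$.

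Two questions remain. First, we have not proved Theorem~\ref{thm:main} for the original quantiles in the range $\alpha_0<\alpha<1/3$. Second, Theorem~\ref{thm:counter} concerns small $\alpha$. It does not determine the worst-case FDR at a conventional level, such as $\alpha=0.05$, for change-points on the grid.

\appendix
\section{Technical proofs}

By scaling we take $\sigma=1$. We use the bound $\P\{\abs Z\ge x\}\le e^{-x^2/2}$ for $x\ge0$, and the fact that $\log\P\{\abs Z>x\}\sim-x^2/2$ as $x\to\infty$. For intervals $J\subset I$ put
\[
X_I(J):=\sum_{i\in J}(\eps_i-\bar\eps_I)\ \sim\ \mathcal N\bigl(0,\ \#J\,(1-\#J/\#I)\bigr).
\]
This is additive in $J$, and $X_I(I)=0$. In particular $T_I^\circ\ge-\sqrt2$.

Suppose that $q(m)\le t$ for all $m\le n$. If $T_I(Y,c)\le q(\#I)$, then $\sqrt{\#J}\abs{\bar Y_J-c}\le t+\pen(\#J/n)$ for all $J\subset I$. So whenever two intervals $J,J'$ lie in a common admissible interval,
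\begin{equation}\label{eq:blocks}
\abs{\bar Y_J-\bar Y_{J'}}\le
\frac{t+\pen(\#J/n)}{\sqrt{\#J}}+\frac{t+\pen(\#J'/n)}{\sqrt{\#J'}}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:counter}}\label{app:counter}

We need the size of $q_\alpha(m)$ for small $\alpha$, uniformly in $m$. It follows from a covering lemma, which will be used again for calibration~(A).

\begin{lem}[Sparse cover]\label{lem:cover}
There is an absolute constant $q_0$ such that, for every interval $I$ and every $q\ge q_0$, there are finitely many events $E_\nu=\{\abs{X_I(J_\nu)}>v_\nu\}$, with deterministic intervals $J_\nu\subsetneq I$ and numbers $v_\nu$, for which
\[
\{T_I^\circ>q\}\subset\bigcup_\nu E_\nu
\qquad\text{and}\qquad
\sum_\nu\P(E_\nu)\le e^{-q^2/2}.
\]
\end{lem}

\begin{proof}
Let $I=[0,m)$ and $q\ge10$. For integers $r\ge1$ put
\[
\theta_r=\frac1{9rq^2},\qquad d_r=\lceil\theta_rme^{-r}\rceil .
\]
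Let $\mathcal J_r$ consist of the nonempty intervals $[s,s')\subset I$ of length at most $me^{1-r}$ for which $d_r$ divides $s$ and $s'$. It is empty for large $r$. Counting right endpoints and lengths gives
\[
\#\mathcal J_r\le\frac{m}{d_r}\cdot\frac{me^{1-r}}{d_r}\le81\,r^2q^4e^{r+1}.
\]
As the $E_\nu$ we take the events
\begin{equation}\label{eq:events}
\abs{X_I(J)}>\sqrt{\#J}\,\bigl(q-1+\sqrt{2r}\bigr),\qquad r\ge1,\ J\in\mathcal J_r .
\end{equation}
Those with $J=I$ are empty and are dropped. The sum of their probabilities is at most
\[
81e\,q^4e^{-(q-1)^2/2}\sum_{r\ge1}r^2e^{-(q-1)\sqrt{2r}}
\le Cq^4e^{-(\sqrt2-1)q}\,e^{-q^2/2}
\]
with an absolute constant $C$, because $(q-1)\sqrt{2r}\ge(q-2)\sqrt2+\sqrt{2r}$. This is at most $e^{-q^2/2}$ for large $q$.

It remains to prove the inclusion. The function $\psi(x)=\sqrt x\,(q+\pen(x/m))$ is increasing on $(0,m]$. If $T_I^\circ>q$, choose a \emph{shortest} interval $J$ with $\abs{X_I(J)}>\psi(\#J)$. Let $\ell=\#J$ and define $r$ by $e^{-r}<\ell/m\le e^{1-r}$, so that $2r\le\pen(\ell/m)^2<2r+2$. Move both ends of $J$ inwards to the nearest multiples of $d_r$. This removes at most two intervals, each of length at most $d_r-1<\theta_r\ell<\ell/2$, and leaves some $J'\in\mathcal J_r$. Since $J$ is shortest,
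\[
\abs{X_I(J')}>\psi(\ell)-2\psi(\theta_r\ell).
\]
From $1+\log r\le r$ we get
\[
\pen(\theta_r\ell/m)^2\le2r+2+2\log(9rq^2)\le4r\bigl(1+\log(3q)\bigr).
\]
As $q\ge10$, it follows that
\[
\frac{2\psi(\theta_r\ell)}{\sqrt\ell}\le\frac23+\frac{4\sqrt{1+\log(3q)}}{3q}\le1 .
\]
Thus $\abs{X_I(J')}>\sqrt\ell\,(q-1+\sqrt{2r})$, and \eqref{eq:events} occurs for $J'$.
\end{proof}

\begin{lem}[Size of the quantiles]\label{lem:quantile}
For all sufficiently small $\alpha$ we have $\sup_mq_\alpha(m)\le t_\alpha$. For every integer $b\ge2$,
\[
\liminf_{\alpha\to0}\ \inf_{m\ge b}\ q_\alpha(m)/t_\alpha\ge\sqrt{1-1/b}.
\]
\end{lem}

\begin{proof}
The first claim is Lemma~\ref{lem:cover} with $q=t_\alpha$. For the second, let $\#I=m\ge b$ and take $H\subset I$ of length $\lfloor m/b\rfloor$. Then $h=\#H/m$ lies in $[1/(2b),1/b]$. The term of $T_I^\circ$ that belongs to $H$ is distributed as $\sqrt{1-h}\abs Z-\pen(h)$. Hence
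\[
q_\alpha(m)\ge z_\alpha\sqrt{1-1/b}-\pen(1/(2b)),
\]
where $\P\{\abs Z>z_\alpha\}=\alpha$. Finally, $z_\alpha/t_\alpha\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $t=t_\alpha$. We call an event \emph{likely} if its probability tends to one as $\alpha\to0$, uniformly in $\ell\ge4$. By Lemma~\ref{lem:quantile} with $b=12$, for small $\alpha$ we have $q_\alpha(3\ell)\ge0.95\,t$, and $q_\alpha(m)\le t$ for all $m$.

\emph{Both halves are admissible.} Let $H=[0,3\ell)$ and $c=-(\sqrt2-1)a$. On $H$, the function $\mu-c$ takes the value $-(2-\sqrt2)a$ at $\ell$ points and the value $(\sqrt2-1)a$ at $2\ell$ points. The signs are opposite, so for every $J\subset H$,
\[
\frac{\abs{\sum_{i\in J}(\mu(i/n)-c)}}{\sqrt{\#J}}
\le a\max\left\{(2-\sqrt2)\sqrt\ell,\ (\sqrt2-1)\sqrt{2\ell}\right\}<0.94\,t .
\]
Hence $T_H(Y,c+\bar\eps_H)\le0.94\,t+T_H^\circ$. By Lemma~\ref{lem:cover}, the event $T_H^\circ\le0.01\,t$ is likely, and on it $H$ is admissible. By symmetry the same applies to $[3\ell,6\ell)$.

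\emph{No admissible interval contains $[0,4\ell)$ or $[2\ell,6\ell)$.} Let $J=[0,\ell)$ and $J'=[\ell,4\ell)$. If both lie in one admissible interval, then \eqref{eq:blocks} and $\pen(1/6)<3$ give
\[
\sqrt\ell\,\abs{\bar Y_{J'}-\bar Y_J}\le(1+1/\sqrt3)(t+3)<1.58\,(t+3).
\]
But $\sqrt\ell\,(\bar Y_{J'}-\bar Y_J)\sim\mathcal N(1.6\,t,\,4/3)$, so it is likely that this inequality fails. The interval $[2\ell,6\ell)$ is treated symmetrically.

On the intersection of these four likely events, $\hat K=1$ and $2\ell<n\hat\tau_1<4\ell$. The half-open window~\eqref{eq:window} then starts at or after $(\ell+1)/n$ and ends at or before $5\ell/n$. It contains neither $\tau_1=\ell/n$ nor $\tau_2=5\ell/n$, so $\FD=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We bound the number of cuts needed inside a true segment, and then show that strong change-points yield true discoveries. For calibration~(B), nothing from Appendix~\ref{app:counter} is needed. Put $\gamma=2-2/n$ and
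\[
M=2\alpha\quad\text{under (A)},\qquad
M=\frac{\gamma\alpha}{1-(\gamma+1)\alpha}\quad\text{under (B)}.
\]

\begin{lem}[Cuts in pure noise]\label{lem:noise}
If $\alpha_0$ is small enough, then under \textup{(A)} or \textup{(B)} we have $\E{N(I)}\le M$ for every fixed interval $I$ on which $\mu$ is constant.
\end{lem}

\begin{proof}
We use induction on $m=\#I$. For $m=1$ we have $N(I)=0$.

The ends of an interval $J\subsetneq I$ make $g_J\in\{1,2\}$ cuts, which divide $I$ into $g_J+1$ shorter pieces $P$. Let $R_J=\sum_PN(P)$, so that
\[
N(I)\le g_J+R_J .
\]
Adding a constant to the data on $P$ does not change $N(P)$. Hence $R_J$ is a function of the residuals $\eps_i-\bar\eps_P$, $i\in P$, of the pieces. On the other hand, $X_I(J)$ is a function of their means $\bar\eps_P$. So for each fixed $J$, by Gaussianity and the induction hypothesis,
\begin{equation}\label{eq:indep}
R_J\text{ is independent of }X_I(J),\qquad \E{R_J}\le(g_J+1)M .
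\end{equation}
Let $V_J$ be the event $\abs{X_I(J)}>\sqrt{\#J}\,(q(m)+\pen(\#J/m))$, and let
\[
B_I=\bigcup_{J\subsetneq I}V_J=\{T_I^\circ>q(m)\}.
\]
Outside $B_I$ the interval $I$ is admissible, with $c=\bar Y_I$, and $N(I)=0$.

\emph{Calibration \textup{(B)}.} We have $N(I)\le\sum_{J\subsetneq I}\one_{V_J}(g_J+R_J)$, and \eqref{eq:bonf} says that $\sum_J\P(V_J)\le\alpha$. The probability $\P(V_J)$ depends only on $\#J$. Among the at most $n$ intervals $J$ of a given length, two have $g_J=1$, so the average of $g_J$ over them is at most $\gamma$. By~\eqref{eq:indep},
\[
\E{N(I)}\le\sum_J\P(V_J)\bigl(g_J+(g_J+1)M\bigr)\le\alpha\bigl(\gamma+(\gamma+1)M\bigr)=M .
\]

\emph{Calibration \textup{(A)}.} Here $\P(B_I)\le\alpha$. If $m\le3$, then $N(I)\le2\cdot\one_{B_I}$ and we are done. Let $m\ge4$. By Lemma~\ref{lem:quantile},
\begin{equation}\label{eq:sandwich}
\bigl(\sqrt{3/4}-o(1)\bigr)t_\alpha\le q_\alpha(m)\le t_\alpha .
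\end{equation}
Here and below, $o(1)$ refers to $\alpha\to0$ and is uniform in $m\ge4$. For small $\alpha$, Lemma~\ref{lem:cover} therefore applies with $q=q_\alpha(m)$. It covers $B_I$ by events $E_\nu$ with $\sum_\nu\P(E_\nu)\le\alpha^{3/4+o(1)}$.

To obtain the constant $2$, we exhibit a part of $B_I$ on which one cut suffices. Let $H$ consist of the first $\lfloor m/4\rfloor$ points of $I$, and let
\[
A=V_H\cap B_H^c\cap B_{I\setminus H}^c\subset B_I .
\]
On $A$ we have $N(I)\le1$. The three events defining $A$ are independent: they depend, in turn, on the two means, on the residuals in $H$, and on the residuals in $I\setminus H$. Since $1/8\le\#H/m\le1/4$, the upper bound in~\eqref{eq:sandwich} gives
\[
\P(A)\ge(1-\alpha)^2\,\P\left\{\abs Z>\frac{t_\alpha+\pen(1/8)}{\sqrt{3/4}}\right\}=\alpha^{4/3+o(1)}.
\]
Considering $B_I^c$, $A$ and $B_I\setminus A$ separately, we see that
\[
N(I)\le2\cdot\one_{B_I}-\one_A+\sum_\nu\one_{E_\nu}R_{J_\nu}.
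\]
By~\eqref{eq:indep} and $3M=6\alpha$,
\[
\E{N(I)}\le2\alpha-\alpha^{4/3+o(1)}+6\alpha^{7/4+o(1)}.
\]
As $4/3<7/4$, this is at most $2\alpha=M$ for $\alpha\le\alpha_0$, where $\alpha_0$ depends on neither $m$ nor $n$.
\end{proof}

\begin{lem}[Strong change-points are found]\label{lem:found}
In the setting of Theorem~\ref{thm:main}\,\textup{(ii)}, there are at least $K-W$ true discoveries with probability at least $1-e^{-t^2}$.
\end{lem}

\begin{proof}
We have $q(m)\le t$ for all $m\le n$. Under~(A) this is Lemma~\ref{lem:quantile}, for $\alpha_0$ small enough. Under~(B) it holds because the left side of~\eqref{eq:bonf} at $q=t$ is at most $n^2e^{-t^2/2}=\alpha$.

Let $\tau_k$ be strong, and put $s=n\tau_k$, $\ell=\lceil n\lambda_k/2\rceil$ and $u=t+\pen(\lambda_k/2)$. Since $n\lambda_k$ is a positive integer, $\mu$ is constant on each of $J=[s-\ell,s)$ and $J'=[s,s+\ell)$. By~\eqref{eq:strong}, the normal variable $\sqrt\ell\,(\bar Y_{J'}-\bar Y_J)$, whose variance is $2$, has a mean of modulus at least $6u/\sqrt2\ge4u$. If $J$ and $J'$ lie in a common admissible interval, then by~\eqref{eq:blocks} this variable has modulus at most $2u$. The probability of that is at most
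\[
\P\{\sqrt2\abs Z\ge2u\}\le e^{-u^2}\le\lambda_ke^{-t^2}.
\]
Since $\sum_k\lambda_k\le1$, with probability at least $1-e^{-t^2}$ it happens for no strong $\tau_k$. In that case the estimated partition has a cut within distance $\ell-1<n\lambda_k/2$ of $s$, for every strong $\tau_k$.

For a strong $\tau_k$, let $\hat\tau_i$ be the nearest of $\hat\tau_0,\dots,\hat\tau_{\hat K+1}$, taking the larger one in case of a tie. It lies in $(\tau_k-\lambda_k/2,\tau_k+\lambda_k/2)$. These neighborhoods are disjoint and contain neither $0$ nor $1$. So $1\le i\le\hat K$, and different $k$ give different $i$. Moreover,
\[
(\hat\tau_{i-1}+\hat\tau_i)/2\le\tau_k<(\hat\tau_i+\hat\tau_{i+1})/2 .
\]
As $n\tau_k$ is an integer, $\tau_k$ lies in the window~\eqref{eq:window}, and $\hat\tau_i$ is a true discovery.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the sum of $N(I)$ over those true segments $I$ that contain a sampling point. Cutting first at the true change-points and then inside each segment gives an admissible partition. Together with Lemma~\ref{lem:noise}, this shows that
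\[
\hat K\le K+S,\qquad \E S\le(K+1)M\le(K+1)\frac{2\alpha}{1-3\alpha}.
\]
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E{\frac{S}{K+1+S}}\le\frac{M}{1+M}\le\beta-e^{-t^2}.
\end{equation}
For the last step, note that under~(A) we have $M/(1+M)\le2\alpha\le\beta-\alpha^2$ and $e^{-t^2}=\alpha^2$. Under~(B) we have $M/(1+M)=\beta-\beta/n$ and $e^{-t^2}=\alpha^2/n^4$.

Part~(i) follows, because $(\hat K-K)_+\le S$ and $(\hat K-K)_+/(\hat K+1)\le S/(K+1+S)$.

For~(ii), on the event of Lemma~\ref{lem:found},
\[
\frac{\FD}{\hat K+1}\le1-\frac{K+1-W}{\hat K+1}
\le\frac{S+W}{K+1+S}\le\frac{S}{K+1+S}+\frac{W}{K+1}.
\]
The complementary event has probability at most $e^{-t^2}$, and there the left side is at most $1$. Taking expectations and using~\eqref{eq:jensen} proves~(ii).
\end{proof}

\end{document}
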